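\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newcommand{\vv}[1]{\mathbf{#1}}
\newcommand{\En}{\mathcal{E}}

\title{Cosmological Perturbations from an Arbitrary Spin-current}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The linearized Einstein equations for the group theoretical model of spinning dust are solved by quadratures for an arbitrary spin-current, stationary or not. A moving spin-density generates tensor perturbations, as conjectured by Capasso, and we determine the exceptions. For localized flows without caustics or regions of constant non-zero speed, tensor perturbations can be absent if and only if the motion consists of radially moving spherical shells, each with uniform density and polarization. The vorticity of the mass current, previously identified as the source of vector perturbations, cancels from the first order equations.
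\end{abstract}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{sec:intro}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The Friedmann-Robertson-Walker (FRW) geometry accounts for the universe only on average. The finer structure of matter, including an internal one such as spin, shows up in the departures from that geometry. Here we determine which departures are produced by a fluid carrying spin and vorticity.

The background is spatially flat and filled with dust of density $\bar n$. In conformal time, with $H=\dot a/a$,
\begin{equation}\label{eqn:background}
a=a_{*}\tau^{2},\qquad 3H^{2}=8\pi\bar n a^{2},\qquad 2\dot H+H^{2}=0 .
\end{equation}
We write the perturbed metric in the Newtonian gauge,
\begin{equation}\label{eqn:metric}
ds^{2}=a^{2}\left\{(1+2\Psi)d\tau^{2}
-\left[(1-2\Phi)\delta_{ij}+2\partial_{(i}\hat E_{j)}+2\hat E_{ij}\right]dx^{i}dx^{j}\right\},
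\end{equation}
where $\hat E_{i}$ is transverse and $\hat E_{ij}$ is transverse and traceless (TT). The gauge invariant variables \cite{Bardeen} are the scalars $\Phi$ and $\Psi$, the vector $\hat\Phi_{i}=\partial_{\tau}\hat E_{i}$, and the tensor $\hat E_{ij}$.

Matter is described by the model of Capasso and Sarkar \cite{CapassoSarkar}, which applies the group theoretical formulation of fluids \cite{Bistrovic} to a contraction of the de Sitter group (see \cite{KarabaliNair} for a related construction). Mass and spin are transported by two independent currents, $j_{(m)}^{\mu}$ and $j_{(s)}^{\mu}$. Capasso \cite{Capasso} linearized this model around (\ref{eqn:background}) and analyzed the case of a stationary spin-current. The conclusions were that the spin-density then gives no perturbation, and that the vorticity of the mass current gives a vector perturbation. The general case was left to numerical simulations, with the expectation that the spin-density could source tensor perturbations.

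We obtain the following results.
\begin{itemize}
\item The first order problem is solved by quadratures for any spin-current, with no restriction on its speed, for as long as its flow lines do not cross. An explicit bound on the initial data ensures that they never do.
\item The vorticity of the mass current does not affect the metric, which corrects the second conclusion of \cite{Capasso}. The vector perturbation is fixed by the spin sector alone and is in general present even in the stationary case.
\item The spin-density does source tensor perturbations. Our main result, in section~\ref{sec:tensorfree}, lists the localized flows that fail to produce them. Assuming that there are no caustics and that the speed is not a non-zero constant on any open set, these are exactly the radial motions of uniform, uniformly polarized spherical shells.
\end{itemize}

The response of an FRW universe to a \emph{prescribed} source is well understood \cite{Caldwell,Chu}, most recently for all multipoles and any expansion history \cite{CompereHoque}, and we claim no novelty for that step. Our task is to solve for the source and to decide when its TT part vanishes. Spin has been related to cosmological gravitational waves in other settings. These include Einstein-Cartan theory, where torsion can source the Weyl tensor of an isotropic universe \cite{LuzLemos}, classical spinor backgrounds, which mix scalar and tensor modes \cite{Farnsworth}, and a thermal gas of spinning particles, for which no coupling was found \cite{Milillo}. The covariant dynamics of the Weyssenhoff fluid, which has a single current, is developed in \cite{Brechet}. The closest precedents for our classification concern matter without spin. Damour \cite{Damour} showed that a null fluid emitted from a worldline radiates only through its multipoles of order two and higher, and Herrera et al.\ \cite{Herrera} studied non-radiating geodesic fluids under the assumption of axial symmetry. We assume neither a symmetry nor a point of emission.

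Section~\ref{sec:fluid} solves the dynamics of the two currents, and section~\ref{sec:EoM} solves the Einstein equations and draws the consequences. Appendix~\ref{app:T} contains the derivation of the energy-momentum tensor and the check of the redundant equations. Appendices~\ref{app:separation} and~\ref{app:shell} contain the two technical steps of the classification.

The signature is $(+,-,-,-)$ and $G=c=1$. Greek letters are spacetime indexes, $a,b$ are frame indexes, and $i,j,k,l$ are Cartesian indexes contracted with $\delta_{ij}$. Boldface denotes Euclidean three-vectors, a dot is $\partial_{\tau}$, and symmetrization has unit weight.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Spinning Dust in FRW Background}
\label{sec:fluid}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The group-valued field of \cite{CapassoSarkar} is $g=\Lambda e^{-i\theta^{a}T_{a}/R}$, where $R$ is the de Sitter radius. We regard the columns of the Lorentz matrix $\Lambda$ as an orthonormal frame $\Lambda_{a}^{\mu}$, and we absorb the couplings $\alpha_{(m)}$ and $\alpha_{(s)}$ by setting
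\[
U=\Lambda_{0},\qquad
\theta=\frac{\alpha_{(m)}}{4R}\theta_{0},\qquad
\Theta=-\frac{\alpha_{(m)}}{4R}\sum_{a=1}^{3}\theta^{a}\Lambda_{a},\qquad
s=-\frac{\alpha_{(s)}}{2R}\neq0 .
\]
Write $j_{(m)}=n_{(m)}u_{(m)}$ and $j_{(s)}=n_{(s)}u_{(s)}$ with unit four-velocities. The dust equation of state of \cite{Capasso} is $F=n_{(m)}+\kappa n_{(s)}$, with a constant $\kappa=q\alpha_{(s)}$ that we take positive. The contracted action is
\begin{equation}\label{eqn:action}
S=\int\!\sqrt{-g}\left[
j_{(m)}^{\mu}\left(\partial_{\mu}\theta+\Theta\cdot\nabla_{\mu}U\right)
+s\,j_{(s)}^{\mu}\,\Lambda_{2}\cdot\nabla_{\mu}\Lambda_{3}
-n_{(m)}-\kappa n_{(s)}\right].
\end{equation}
Variation of the currents reproduces the expressions used in \cite{Capasso},
\begin{equation}\label{eqn:currents}
u_{(m)\mu}=\partial_{\mu}\theta+\Theta\cdot\nabla_{\mu}U,\qquad
\kappa\,u_{(s)\mu}=s\,\Lambda_{2}\cdot\nabla_{\mu}\Lambda_{3}.
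\end{equation}
Variation of $\theta$, of the components of $\Theta$, and of the frame gives, respectively,
\begin{equation}\label{eqn:conservation}
\nabla_{\mu}j_{(m)}^{\mu}=0,\qquad
j_{(m)}^{\mu}\nabla_{\mu}U=0,\qquad
\nabla_{\mu}J^{\mu\alpha\beta}=0,
\end{equation}
where
\[
J^{\mu\alpha\beta}=j_{(m)}^{\mu}Q_{(m)}^{\alpha\beta}+j_{(s)}^{\mu}Q_{(s)}^{\alpha\beta},\qquad
Q_{(m)}^{\alpha\beta}=2\Theta^{[\alpha}U^{\beta]},\qquad
Q_{(s)}^{\alpha\beta}=2s\Lambda_{2}^{[\alpha}\Lambda_{3}^{\beta]} .
\]
The energy-momentum tensor (see appendix~\ref{app:T}) is
\begin{equation}\label{eqn:T}
T^{\mu\nu}=n_{(m)}u_{(m)}^{\mu}u_{(m)}^{\nu}+\kappa n_{(s)}u_{(s)}^{\mu}u_{(s)}^{\nu}
+\nabla_{\rho}J^{(\mu\nu)\rho}.
\end{equation}

We keep the background and the counting of orders of \cite{Capasso}. The quantities $\Theta$, $s$ and $\kappa$ are of first order. The current $j_{(s)}$ and the orientation of the spatial frame are of order zero, and at this order
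\begin{equation}\label{eqn:frame}
U_{\mu}=\partial_{\mu}\theta=a\,\delta_{\mu}^{\tau},\qquad
\nabla_{\mu}U^{\nu}=\frac{H}{a}\left(\delta^{\nu}_{\mu}-U_{\mu}U^{\nu}\right),\qquad
\Lambda_{1,2,3}^{\mu}=\frac{1}{a}(0,\vv e_{1,2,3}),
\end{equation}
with $\vv e_{1},\vv e_{2},\vv e_{3}$ a right-handed orthonormal triad depending on $\tau$ and $\vv x$. The correction to $U$ is obtained by parallel transport from the second of (\ref{eqn:conservation}). Everywhere else it multiplies $\Theta$ or $s$, so it will not be needed.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Vorticity}
\label{sec:vorticity}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Since $\Theta\cdot U=0$, equations (\ref{eqn:currents}) and (\ref{eqn:frame}) give $u_{(m)\mu}=\partial_{\mu}\theta+(H/a)\Theta_{\mu}$ to first order. Write $\Theta^{\mu}=a^{-1}(0,\vv d)$. The normalization of $u_{(m)}$ and its spatial part $u_{(m)}^{i}=v_{(m)}^{i}/a$ read
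\begin{equation}\label{eqn:vm}
\partial_{\tau}\delta\theta=a\Psi,\qquad
\vv v_{(m)}=\frac{1}{a}\left(H\vv d-\nabla\delta\theta\right).
\end{equation}
The vorticity of the mass current is therefore $(H/a)\nabla\times\vv d$.

The mass current enters (\ref{eqn:T}) twice. To first order,
\begin{align*}
n_{(m)}u_{(m)}^{\mu}u_{(m)}^{\nu}
&=n_{(m)}\partial^{\mu}\theta\,\partial^{\nu}\theta+2\bar n\frac{H}{a}\Theta^{(\mu}U^{\nu)},\\
\nabla_{\rho}\left(j_{(m)}^{(\mu}Q_{(m)}^{\nu)\rho}\right)
&=\bar n\,U^{\rho}U^{(\mu}\nabla_{\rho}\Theta^{\nu)}
-\nabla_{\rho}(\bar n\Theta^{\rho})\,U^{\mu}U^{\nu}
-2\bar n\frac{H}{a}\Theta^{(\mu}U^{\nu)} .
\end{align*}
The last terms, which carry the vorticity, cancel in the sum. The derivative of $\Theta$ along $U$ follows from contracting the third of (\ref{eqn:conservation}) with $U_{\beta}$:
\begin{equation}\label{eqn:ddot}
\bar n\,U^{\rho}\nabla_{\rho}\Theta^{\alpha}=\frac{H}{a}Q_{(s)}^{\alpha\beta}j_{(s)\beta}.
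\end{equation}
We are left with
\begin{equation}\label{eqn:Tsplit}
T^{\mu\nu}=\rho\,\partial^{\mu}\theta\,\partial^{\nu}\theta+t^{\mu\nu},\qquad
\rho=n_{(m)}-\frac{\bar n}{a}\nabla\cdot\vv d,
\end{equation}
\begin{equation}\label{eqn:t}
t^{\mu\nu}=\kappa n_{(s)}u_{(s)}^{\mu}u_{(s)}^{\nu}
+\nabla_{\rho}\left(j_{(s)}^{(\mu}Q_{(s)}^{\nu)\rho}\right)
+\frac{H}{a}U^{(\mu}Q_{(s)}^{\nu)\rho}j_{(s)\rho}.
\end{equation}
Gravity thus sees an \emph{irrotational} dust of density $\rho$, together with a source $t^{\mu\nu}$ built from the spin sector only.

The cancellation can be understood from the known dependence of the center of mass of a spinning body on the observer \cite{CostaNatario}. The charge $Q_{(m)}$ is a mass dipole, which displaces the center of mass of a fluid element by the comoving amount $\vv d/a$. For constant $\vv d$ this displacement changes at the rate $-H\vv d/a$, opposite to the first term of $\vv v_{(m)}$.

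%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Spin-density}
\label{sec:spin}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

As $t^{\mu\nu}$ is already of first order, the spin sector is needed only on the background. We introduce a comoving density $N$, a momentum $\vv p$ and a polarization $\vv n=\vv e_{2}\times\vv e_{3}$, in terms of which
\[
a^{4}j_{(s)}^{\mu}=N(1,\vv v),\qquad
p_{\mu}\equiv\kappa u_{(s)\mu}=(\En,-\vv p),\qquad
Q_{(s)}^{ij}=\frac{s}{a^{2}}\varepsilon_{ijk}n_{k},
\]
with $\En=\sqrt{p^{2}+\kappa^{2}a^{2}}$, $p=|\vv p|$ and $\vv v=\vv p/\En$. The $ij$ component of the third of (\ref{eqn:conservation}) is $\partial_{\tau}(N\vv n)+\partial_{i}(Nv_{i}\vv n)=0$. Since $|\vv n|=1$, it splits into
\begin{equation}\label{eqn:transport}
\dot N+\nabla\cdot(N\vv v)=0,\qquad
\dot{\vv n}+(\vv v\cdot\nabla)\vv n=0 .
\end{equation}
The second of (\ref{eqn:currents}) becomes $p_{\mu}=-s\,\vv e_{2}\cdot\partial_{\mu}\vv e_{3}$. Its curl is the Mermin-Ho relation \cite{MerminHo},
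\begin{equation}\label{eqn:MH4}
\partial_{\mu}p_{\nu}-\partial_{\nu}p_{\mu}=-s\,\vv n\cdot(\partial_{\mu}\vv n\times\partial_{\nu}\vv n).
\end{equation}
Contract it with $u_{(s)}^{\mu}$. The right hand side vanishes by (\ref{eqn:transport}), so the spin-current is geodesic. Hence both $\vv p$ and $\vv n$ are constant along the flow lines, and
\begin{equation}\label{eqn:flow}
\vv x(\vv x_{0},\tau)=\vv x_{0}+\vv p\int_{\tau_{0}}^{\tau}\frac{d\tau'}{\sqrt{p^{2}+\kappa^{2}a^{2}(\tau')}},\qquad
N=\frac{N_{0}(\vv x_{0})}{\det(\partial\vv x/\partial\vv x_{0})},
\end{equation}
where $\vv p=\vv p(\vv x_{0})$ and $N_{0}$ are the values at $\tau_{0}>0$. The spatial part of (\ref{eqn:MH4}) is a constraint on the data,
\begin{equation}\label{eqn:MH}
(\nabla\times\vv p)_{i}=\frac{s}{2}\,\varepsilon_{ijk}\,\vv n\cdot(\partial_{j}\vv n\times\partial_{k}\vv n).
\end{equation}

There is no other constraint. Given data on $\mathbb R^{3}$ obeying (\ref{eqn:MH}), complete $\vv n$ to a triad. The one-form $\varpi=p_{\mu}dx^{\mu}+s\,\vv e_{2}\cdot d\vv e_{3}$ is closed on the initial slice, and a rotation of the triad about $\vv n$ sets it to zero there. Now carry the triad along (\ref{eqn:flow}), keeping $\vv n$ fixed and rotating about it at the rate that makes $\varpi(u_{(s)})=0$. The contraction of $d\varpi$ with $u_{(s)}$ vanishes as well. Thus $\varpi$ is Lie transported and stays zero.

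We call the spin-current \emph{localized} if $N_{0}>0$ and the data $(N_{0},\vv p,\vv n)$ differ from constants $(N_{\infty},0,\vv n_{\infty})$ by smooth functions that decrease rapidly with all their derivatives. We call it \emph{regular} if $\vv x_{0}\mapsto\vv x$ is a diffeomorphism for $\tau_{0}\le\tau\le\infty$; the integral in (\ref{eqn:flow}) converges at infinity. The matrix $\partial\vv v/\partial\vv p$ has norm at most $1/(\kappa a)$, so the displacement $\vv x-\vv x_{0}$ is a contraction, and the flow is regular, whenever
\begin{equation}\label{eqn:regular}
\sup\left\|\partial\vv p/\partial\vv x_{0}\right\|<\kappa\,a(\tau_{0})/\tau_{0}.
\end{equation}

The components of (\ref{eqn:t}), evaluated in appendix~\ref{app:T}, are $t^{\tau\tau}=a^{-6}N\En$, $t^{\tau i}=a^{-6}P_{i}$ and $t^{ij}=a^{-6}\Pi_{ij}$, with
\begin{equation}\label{eqn:sources}
\vv P=N\vv p+\frac{s}{2}\nabla\times(N\vv n),\qquad
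\Pi_{ij}=N\En\,v_{i}v_{j}+s\,\partial_{k}\left(Nv_{(i}\varepsilon_{j)kl}n_{l}\right).
\end{equation}
From (\ref{eqn:transport}) and the constancy of $\vv p$ along the flow,
\begin{equation}\label{eqn:momentum}
\dot P_{i}+\partial_{j}\Pi_{ij}=0 .
\end{equation}
Finally, (\ref{eqn:ddot}) integrates to
\begin{equation}\label{eqn:d}
\vv d=\vv d_{0}(\vv x)+\frac{s}{M}\int_{\tau_{0}}^{\tau}HN\,\vv n\times\vv v\,d\tau',\qquad M\equiv\bar n a^{3}=\textrm{const}.
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Equations of Motion}
\label{sec:EoM}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

With the standard linearized Einstein tensor of (\ref{eqn:metric}), and with (\ref{eqn:background}) and (\ref{eqn:Tsplit}), the Einstein equations are
\begin{equation}\label{eqn:E00}
\nabla^{2}\Phi-3H(\dot\Phi+H\Psi)=4\pi\left(a^{2}\delta\rho+a^{-2}N\En\right),
\end{equation}
\begin{equation}\label{eqn:E0i}
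\tfrac12\nabla^{2}\hat\Phi_{i}+2\partial_{i}(\dot\Phi+H\Psi)=8\pi a^{-2}\left(M\partial_{i}\delta\theta-P_{i}\right),
\end{equation}
\begin{multline}\label{eqn:Eij}
\left(\delta_{ij}\nabla^{2}-\partial_{i}\partial_{j}\right)(\Psi-\Phi)
+2\delta_{ij}\left[\ddot\Phi+H(\dot\Psi+2\dot\Phi)\right]\\
+a^{-2}\partial_{\tau}\left(a^{2}\partial_{(i}\hat\Phi_{j)}\right)
+\left(\partial_{\tau}^{2}+2H\partial_{\tau}-\nabla^{2}\right)\hat E_{ij}
=8\pi a^{-2}\Pi_{ij}.
\end{multline}
We solve them for a localized spin-current and for metric perturbations that decay at infinity. The same formulas hold for each non-zero Fourier mode of a periodic configuration. Split $\vv P=\nabla\mathcal P+\vv P^{T}$ with $\nabla\cdot\vv P^{T}=0$, and let $\Pi_{L}=\nabla^{-2}\partial_{i}\partial_{j}\Pi_{ij}$.

The traceless scalar part of (\ref{eqn:Eij}) gives
\begin{equation}\label{eqn:Xi}
\Psi-\Phi=\Xi\equiv4\pi a^{-2}\nabla^{-2}\left(\Pi_{ii}-3\Pi_{L}\right).
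\end{equation}
In terms of the usual curvature perturbation $\zeta=\Phi+H\delta\theta/a$, the scalar part of (\ref{eqn:E0i}) and the first of (\ref{eqn:vm}) are equivalent to $\dot\zeta=-4\pi\mathcal P/a^{2}$ and $\partial_{\tau}(a\,\delta\theta)=a^{2}(\zeta+\Xi)$. Therefore
\begin{equation}\label{eqn:scalar}
\zeta=\zeta_{0}(\vv x)-4\pi\int_{\tau_{0}}^{\tau}\frac{\mathcal P}{a^{2}}\,d\tau',\qquad
\Phi=\zeta-\frac{H}{a^{2}}\left[C(\vv x)+\int_{\tau_{0}}^{\tau}a^{2}(\zeta+\Xi)\,d\tau'\right].
\end{equation}
The free functions $\zeta_{0}$ and $C$ are the growing and decaying modes of ordinary dust. Equation (\ref{eqn:E00}) then gives $\delta\rho$, and (\ref{eqn:Tsplit}) gives $\delta n_{(m)}$.

The transverse part of (\ref{eqn:E0i}) gives the vector perturbation,
\begin{equation}\label{eqn:vector}
\hat\Phi_{i}=-\frac{16\pi}{a^{2}}\nabla^{-2}\left[(N\vv p)^{T}+\frac{s}{2}\nabla\times(N\vv n)\right]_{i}.
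\end{equation}

In Fourier space the TT part of (\ref{eqn:Eij}) is $(\partial_{\tau}^{2}+k^{2}-2/\tau^{2})(a\hat E_{ij})=8\pi\Pi^{TT}_{ij}/a$. Its solution is a free wave plus the retarded integral (cf.\ \cite{Caldwell}),
\begin{equation}\label{eqn:tensor}
\hat E_{ij}=\hat E^{\rm free}_{ij}+\frac{8\pi}{a(\tau)}\int_{\tau_{0}}^{\tau}G_{k}(\tau,\tau')\frac{\Pi^{TT}_{ij}(\vv k,\tau')}{a(\tau')}\,d\tau',
\end{equation}
\[
kG_{k}(\tau,\tau')=\left(1+\frac{1}{k^{2}\tau\tau'}\right)\sin k(\tau-\tau')-\frac{\tau-\tau'}{k\tau\tau'}\cos k(\tau-\tau').
\]

Appendix~\ref{app:T} verifies that the remaining parts of (\ref{eqn:Eij}) and the conservation of $j_{(m)}$ are then satisfied. Hence \emph{equations (\ref{eqn:flow}), (\ref{eqn:d}) and (\ref{eqn:Xi})--(\ref{eqn:tensor}) are the general first order solution, valid for all $\tau\ge\tau_{0}$ if the spin-current is regular.} The field $\vv d_{0}$, which sets the initial vorticity of the mass current, is arbitrary and does not appear in the metric.

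%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Stationary Spin-current}
\label{sec:stationary}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For $\vv p=0$ the fields $N$ and $\vv n$ are independent of time, but they need not be homogeneous. The constraint (\ref{eqn:MH}) leaves $N$ free and only requires the map $\vv n$ to have rank at most one. Since $\Pi_{ij}$ and $\mathcal P$ vanish, there is no source in (\ref{eqn:scalar}) or (\ref{eqn:tensor}), while
\begin{equation}\label{eqn:stationary}
\nabla^{2}\hat\Phi_{i}=-\frac{8\pi s}{a^{2}}\left[\nabla\times(N\vv n)\right]_{i}.
\end{equation}
A stationary spin-density thus leaves the metric unperturbed if and only if $N\vv n$ is curl-free. This includes the homogeneous case of \cite{Capasso}. In the curl-free case the conclusion holds to all orders, because the FRW metric with the frame (\ref{eqn:frame}), $\Theta=0$ and $n_{(m)}=\bar n-\kappa n_{(s)}$ solves the full equations.

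Reference \cite{Capasso} finds instead that $\nabla^{2}\hat\Phi_{i}$ is proportional to the transverse part of $a^{2}\bar n\vv v_{(m)}$. The difference comes from the $Q_{(m)}$ term of the energy-momentum tensor, which is there twice the one that follows from (\ref{eqn:action}). The cancellation can be checked without reference to this normalization. For $\vv p=0$ the dipole $\vv d$ is constant, so a non-zero multiple of $a^{2}\bar n\vv v_{(m)}^{T}$ would give $\hat\Phi_{i}\propto H/a^{2}\propto a^{-5/2}$. But (\ref{eqn:Eij}) with $\Pi_{ij}=0$ requires $\hat\Phi_{i}\propto a^{-2}$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Non-stationary Spin-current}
\label{sec:nonstationary}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $(\vv f_{1},\vv f_{2},\hat{\vv k})$ be a right-handed orthonormal triad and $\vv m_{\pm}=(\vv f_{1}\mp i\vv f_{2})/\sqrt2$, so that $i\,\vv m_{\pm}\times\hat{\vv k}=\pm\vv m_{\pm}$. The two helicity components of $\Pi^{TT}_{ij}$ are the contractions of the Fourier transform of $\Pi_{ij}$ with $m_{\pm i}m_{\pm j}$. By (\ref{eqn:flow}) and (\ref{eqn:sources}) they are
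\begin{equation}\label{eqn:helicity}
\Pi_{\pm}(\vv k,\tau)=\int d^{3}x_{0}\,\frac{N_{0}}{\En}\,(\vv m_{\pm}\cdot\vv p)\;\vv m_{\pm}\cdot(\vv p\pm sk\,\vv n)\,e^{-i\vv k\cdot\vv x(\vv x_{0},\tau)} .
\end{equation}
The term in $s$ is the contribution of the spin-density, and two examples isolate it from the kinetic stress.

First take $\vv n$ constant and $\vv p$ a gradient, which satisfies (\ref{eqn:MH}). The spin term is $\pm sk\,(\vv m_{\pm}\cdot\vv n)$ times the Fourier transform of $\vv m_{\pm}\cdot N\vv v$. It is non-zero unless $N\vv v$ is curl-free. Two such flows with the same $N$ and $\vv p$ and opposite polarizations therefore generate different tensor perturbations. This proves the conjecture of \cite{Capasso}.

As a periodic example take a drifting spin helix, with $N$ constant, $\vv p=(p,0,0)$ constant, and $\vv n=(\cos kx^{3},\sin kx^{3},0)$. Both sides of (\ref{eqn:MH}) vanish, and the evolution preserves these fields. The kinetic stress and momentum are homogeneous, so the modes with non-zero wave number are sourced by the spin alone. From $\nabla\times\vv n=-k\vv n$ we find
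\[
\Pi^{TT}_{ij}=-\frac{ksNv}{2}\,e_{ij},\qquad
e_{ij}=\left(\begin{array}{ccc}
\cos kx^{3}&\sin kx^{3}&0\\
\sin kx^{3}&-\cos kx^{3}&0\\
0&0&0
\end{array}\right),
\]
which has a single helicity. For $k\tau_{0}\gg1$ and no initial wave, integration by parts in (\ref{eqn:tensor}) gives
\begin{equation}
\hat E_{ij}=\frac{4\pi sN}{ka}\left[\frac{v_{0}}{a_{0}}\cos k(\tau-\tau_{0})-\frac{v}{a}
+\mathcal O\left(\frac{v_{0}}{a_{0}k\tau_{0}}\right)\right]e_{ij},
\end{equation}
where $v_{0}$ and $a_{0}$ are the values at $\tau_{0}$. A fully circularly polarized standing wave remains after the drift has redshifted away.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Tensor-free Spin-currents}
\label{sec:tensorfree}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Call a localized regular spin-current \emph{tensor-free} if, for some choice of the free wave in (\ref{eqn:tensor}), $\hat E_{ij}$ vanishes everywhere during some interval of time. By (\ref{eqn:Eij}) this happens exactly when $\Pi^{TT}_{ij}=0$ in that interval. Since (\ref{eqn:helicity}) is analytic in $\tau$, the latter then holds at all times. The condition is equivalent to the local equation
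\begin{equation}\label{eqn:local}
(\mathcal T\Pi)_{ij}\equiv\left(\mathcal D_{ik}\mathcal D_{jl}-\tfrac12\mathcal D_{ij}\mathcal D_{kl}\right)\Pi_{kl}=0,\qquad
\mathcal D_{ij}=\delta_{ij}\nabla^{2}-\partial_{i}\partial_{j},
\end{equation}
because $\mathcal T\Pi=\nabla^{4}\Pi^{TT}$ and $\Pi_{ij}$ decreases rapidly.

By a \emph{plateau} we mean a non-empty open set on which $p$ is a non-zero constant. Localized real-analytic data have none. Our main result is the following.

\begin{quote}
\emph{A localized regular spin-current without plateaus is tensor-free if and only if every connected component of the region $\vv p\neq0$ has the form $r_{1}<|\vv x-\vv c|<r_{2}$, with $0\le r_{1}<r_{2}\le\infty$, and on it}
\begin{equation}\label{eqn:spherical}
\vv p=\pm p(r)\,\hat{\vv r},\qquad N=N(r),\qquad\vv n=\vv n(r),\qquad \vv r=\vv x-\vv c .
\end{equation}
\end{quote}
The condition on $\vv n$ refers to its Cartesian components: all the spins on one sphere are parallel. The flow (\ref{eqn:flow}) preserves the form (\ref{eqn:spherical}) in both directions of time, so it may be checked at any one time, including $\tau=\infty$.

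To see that (\ref{eqn:spherical}) is sufficient, note that $\mathcal T$ annihilates pure traces and symmetrized gradients. The kinetic stress has the form $f(r)\hat r_{i}\hat r_{j}=\partial_{(i}(\phi\,r_{j)})-\phi\,\delta_{ij}$, where $r\phi'=f$. Moreover $Nv_{i}n_{l}=\partial_{i}\phi_{l}(r)$ for three radial functions $\phi_{l}$, so the spin stress is $s\,\partial_{(i}(\varepsilon_{j)kl}\partial_{k}\phi_{l})$. Thus (\ref{eqn:local}) holds where $\vv p\neq0$. It holds trivially in the interior of the set $\vv p=0$, and hence everywhere by continuity.

For necessity we work with the fields at $\tau=\infty$, as functions of the final position $\vv y$. They are smooth and obey (\ref{eqn:MH}). Call a \emph{shell} a connected component of a level set $p=p_{0}$, where $p_{0}>0$ is a regular value. Shells are compact surfaces because $\vv p\to0$ at infinity. In appendix~\ref{app:separation} we show that the contributions of different shells to (\ref{eqn:local}) cannot cancel each other. In appendix~\ref{app:shell} we deduce that every shell is a round sphere, that $\vv p$ is normal to it, and that $\vv n$ and $N/|\nabla p|$ are constant on it.

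It remains to assemble the shells. The positive regular values form an open set, so each shell has a neighborhood foliated by shells. There $\vv n$ is a function of $p$, and (\ref{eqn:MH}) gives $\nabla\times\vv p=0$. Writing $\vv p=\gamma\nabla p$, we find that $\gamma$, and with it $|\nabla p|=p/|\gamma|$, is constant on each shell. Neighboring spheres are therefore parallel, that is concentric, and $N$ is constant on each. This proves (\ref{eqn:spherical}) near every shell, whether or not there are plateaus.

If there are none, the points where $\nabla p\neq0$ are dense in the region $p>0$, and by Sard's theorem so is the union of the shells. Let $\vv u=\vv p/p$. On a shell of radius $r$ we have $|\nabla\cdot\vv u|=2/r$, and $r$ is locally bounded because the sets $p\ge p_{0}>0$ are compact. By continuity $\nabla\cdot\vv u\neq0$ wherever $p>0$, so
\[
\vv c=\vv y-\frac{2\vv u}{\nabla\cdot\vv u}
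\]
is smooth there. The derivatives of $\vv c$, and the derivatives of $p$, $N$ and $\vv n$ orthogonal to $\vv u$, vanish on the shells and hence throughout the region $p>0$. Thus $\vv c$ is constant on each connected component, and $\vv u$ is radial about it. Within the component $p$ is locally constant on the spheres centered at $\vv c$, so it cannot reach zero along them. The component is therefore a union of whole spheres, and the proof is complete.

We point out two consequences, under the same hypotheses. First, (\ref{eqn:spherical}) implies $\nabla\times\vv p=0$. By (\ref{eqn:MH}), a single point at which $\vv n\cdot(\partial_{i}\vv n\times\partial_{j}\vv n)\neq0$ is enough to make tensor perturbations unavoidable. Second, the spin is essential to the result. For spinless dust in radial motion with speed $v(r)$, a density $N(r)+\vv b(r)\cdot\hat{\vv r}$ gives a stress with only monopole and dipole parts, which has no TT component. This is the analogue of the non-radiating photon rocket \cite{Damour}. For $s\neq0$ no admissible choice of polarization makes such a dipole tensor-free.

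%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}
\label{sec:conclusion}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

On a flat dust background the spin-current of the model of \cite{CapassoSarkar} streams freely with a frozen polarization, and the whole first order problem reduces to quadratures. The vorticity of the mass current is compensated by its mass dipole. This is a property of the model on the background (\ref{eqn:frame}), and it does not apply to the vorticity of an ordinary perfect fluid. The spin-density generates vector perturbations through its curl, and tensor perturbations through its motion. For localized regular flows without plateaus, tensor perturbations are avoided only by the spherical configurations (\ref{eqn:spherical}).

The classification concerns the field $\hat E_{ij}$ in all of space, and it does not decide which flows emit waves to large distances. It also leaves open what can happen inside a plateau. Localization cannot simply be dropped: for a periodic flow along $x^{3}$ that depends only on $x^{3}$, (\ref{eqn:helicity}) vanishes for every $\vv k\neq0$.

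\vspace{1cm}
\appendix
\begin{center}
\large{\textbf{Appendix}}
\end{center}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Energy-momentum Tensor and Remaining Equations}
\label{app:T}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We define $T^{\mu\nu}$ by $\delta S=-\frac12\int\sqrt{-g}\,T^{\mu\nu}\delta g_{\mu\nu}$. In the variation we keep the densities $\sqrt{-g}\,j^{\mu}$ and the $\theta^{a}$ fixed, and we preserve orthonormality by $\delta\Lambda_{a}^{\mu}=-\frac12g^{\mu\nu}\delta g_{\nu\rho}\Lambda_{a}^{\rho}$. The last two terms of (\ref{eqn:action}) give the first two of (\ref{eqn:T}). The frame enters the Lagrangian as $\frac12J^{\mu ab}\Lambda_{a}\cdot\nabla_{\mu}\Lambda_{b}$, and
\[
\delta\left(\Lambda_{a}\cdot\nabla_{\mu}\Lambda_{b}\right)
=\tfrac12\Lambda_{a}^{\nu}\Lambda_{b}^{\rho}\left(\nabla_{\rho}\delta g_{\mu\nu}-\nabla_{\nu}\delta g_{\mu\rho}\right).
\]
This term therefore varies by $\frac12J^{\mu\nu\rho}\nabla_{\rho}\delta g_{\mu\nu}$, and an integration by parts completes (\ref{eqn:T}).

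To evaluate (\ref{eqn:t}) we use $\Gamma^{\alpha}_{\tau\beta}=H\delta^{\alpha}_{\beta}$ and $\Gamma^{\tau}_{ij}=H\delta_{ij}$ in
\[
K^{\mu\nu}\equiv\nabla_{\rho}\left(j_{(s)}^{\mu}Q_{(s)}^{\nu\rho}\right)
=a^{-4}\partial_{\rho}\left(a^{4}j_{(s)}^{\mu}Q_{(s)}^{\nu\rho}\right)+\Gamma^{\mu}_{\rho\sigma}j_{(s)}^{\sigma}Q_{(s)}^{\nu\rho}.
\]
We find $K^{\mu\tau}=0$ and
\begin{align*}
a^{6}K^{\tau i}&=s\left[\nabla\times(N\vv n)+HN\,\vv v\times\vv n\right]_{i},\\
a^{6}K^{ij}&=s\left[\varepsilon_{jkl}\partial_{k}(Nv_{i}n_{l})+HN\varepsilon_{jil}n_{l}\right].
\end{align*}
The term in $H$ of $K^{ij}$ is antisymmetric and drops out. Since $Q_{(s)}^{i\rho}j_{(s)\rho}=a^{-4}sN(\vv n\times\vv v)_{i}$, the term in $H$ of $K^{\tau i}$ is cancelled by the last term of (\ref{eqn:t}). This gives (\ref{eqn:sources}).

Three equations were not used in section~\ref{sec:EoM}. The vector part of (\ref{eqn:Eij}) is equivalent to $\frac12\partial_{\tau}(a^{2}\nabla^{2}\hat\Phi_{i})=8\pi(\partial_{j}\Pi_{ij})^{T}$, which follows from (\ref{eqn:vector}) and (\ref{eqn:momentum}).

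Next let $X=\dot\Phi+H\Psi$, and note that $4\pi M=\frac32aH^{2}$. The scalar part of (\ref{eqn:E0i}) is $a^{2}X=4\pi(M\delta\theta-\mathcal P)$, and (\ref{eqn:momentum}) gives $\dot{\mathcal P}=-\Pi_{L}$. Hence
\[
\partial_{\tau}(a^{2}X)=\tfrac32a^{2}H^{2}\Psi+4\pi\Pi_{L}.
\]
This is $\ddot\Phi+H(\dot\Psi+2\dot\Phi)=4\pi\Pi_{L}/a^{2}$, the longitudinal part of (\ref{eqn:Eij}).

Finally, (\ref{eqn:E00}) reads $4\pi M\delta\rho/\bar n=a\nabla^{2}\Phi-3aHX-4\pi N\En/a$, and
\begin{align*}
\partial_{\tau}(a\nabla^{2}\Phi)&=\frac{4\pi}{a}\left[M\nabla^{2}\delta\theta-\nabla\cdot(N\vv p)-H(\Pi_{ii}-3\Pi_{L})\right],\\
\partial_{\tau}(aHX)&=-4\pi M\dot\Phi+\frac{4\pi H}{a}\Pi_{L},\\
\partial_{\tau}(N\En/a)&=-\frac1a\left[\nabla\cdot(N\vv p)+HN\,\vv p\cdot\vv v\right].
\end{align*}
Using $\Pi_{ii}=N\vv p\cdot\vv v+s\nabla\cdot(N\vv n\times\vv v)$ and (\ref{eqn:d}), we obtain
\[
\partial_{\tau}\left(\frac{\delta\rho}{\bar n}\right)=\frac{\nabla^{2}\delta\theta}{a}+3\dot\Phi-\frac{\nabla\cdot\dot{\vv d}}{a}.
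\]
By (\ref{eqn:vm}) and (\ref{eqn:Tsplit}) this is $\partial_{\tau}(\delta n_{(m)}/\bar n)+\nabla\cdot\vv v_{(m)}-3\dot\Phi=0$, the conservation of the mass current.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Separation of the Shells}
\label{app:separation}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this appendix the spin-current is localized, regular and tensor-free. We label the flow lines by their final position $\vv y$, and $N(\vv y)$ is the final density. Set
\[
w=\sqrt{p/(\kappa a_{*})},\qquad\vv w=w\,\vv u,\qquad\psi=\ln w .
\]
Then $\En=\kappa a_{*}\sqrt{w^{4}+\tau^{4}}$, and (\ref{eqn:flow}) becomes
\begin{equation}\label{eqn:elliptic}
\vv x=\vv y-\ell\,\vv w(\vv y),\qquad
\ell=\int_{0}^{w/\tau}\frac{dz}{\sqrt{1+z^{4}}} .
\end{equation}
Inverting the integral gives $w/\tau=z(\ell)$, where $z$ is an elliptic function with $z'^{2}=1+z^{4}$. Its logarithmic derivative $\eta=z'/z$ is elliptic too, and
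\begin{equation}\label{eqn:eta}
\eta'^{2}=\eta^{4}-4,\qquad\eta''=2\eta^{3}.
\end{equation}
As the argument runs over the complex plane, $(\eta,\eta')$ takes every value on the curve defined by the first of these equations.

Consider the auxiliary flow $\vv x=\vv y-\ell\vv w$ in which $\ell$ is the \emph{same} for all flow lines. For a smooth weight $g$ of compact support define
\begin{equation}\label{eqn:Pig}
\Pi^{g}_{ij}(\vv x,\ell)=\int d^{3}y\,\frac{N}{w}\,g(\psi)
\left[p^{2}u_{i}u_{j}+sp\,u_{(i}\varepsilon_{j)kl}n_{l}\frac{\partial}{\partial x^{k}}\right]\delta^{3}(\vv x-\vv y+\ell\vv w).
\end{equation}
Take $\vv x$ in a small ball around a point where $p>0$, and take $\ell$ small. Since $\vv w$ is bounded, only nearby labels contribute, and on them the auxiliary flow is invertible. Thus $\psi$, $\vv u$, $\vv n$ and the transported density are smooth functions of $(\vv x,\ell)$, and
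\begin{equation}\label{eqn:cj}
\mathcal T\Pi^{g}=\sum_{j=0}^{5}c_{j}(\vv x,\ell)\,g^{(j)}\big(\psi(\vv x,\ell)\big),
\end{equation}
with tensor coefficients $c_{j}$ that do not depend on $g$. We shall prove that \emph{all the $c_{j}$ vanish}.

Along a physical flow line $d\tau/\En=-d\ell/(\kappa a_{*}w)$ and $\ln\tau=\psi-\ln z(\ell)$. For a test function $\phi$ supported at late times we therefore have
\[
\kappa a_{*}\int d\tau\,\phi(\ln\tau)\,\Pi_{ij}(\vv x,\tau)=\int d\ell\;\Pi^{g_{\ell}}_{ij}(\vv x,\ell),\qquad
g_{\ell}(\psi)=\phi\big(\psi-\ln z(\ell)\big),
\]
where only small positive $\ell$ contribute. Applying $\mathcal T$ and using (\ref{eqn:local}) gives $\int d\ell\sum_{j}c_{j}\,\phi^{(j)}(\psi-\ln z)=0$. At fixed $\vv x$ the argument of $\phi$ has derivative $Z=\partial_{\ell}\psi-\eta(\ell)$, which is non-zero for small $\ell$ because $\eta\sim1/\ell$. We take this argument as the integration variable and integrate by parts. Since $\phi$ is arbitrary,
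\begin{equation}\label{eqn:master}
\sum_{j=0}^{5}\left(-\frac{1}{Z}\,\partial_{\ell}\right)^{j}\frac{c_{j}}{Z}=0
\end{equation}
for small $\ell>0$. Here and below $\partial_{\ell}$ is taken at fixed $\vv x$.

We now use the periodicity of $\eta$. Expand (\ref{eqn:master}), multiply by $Z^{11}$, and eliminate the higher derivatives of $\eta$ with (\ref{eqn:eta}). The result is a polynomial in $\eta$ and $\eta'$ whose coefficients are polynomials in the $c_{j}$, their derivatives, and the derivatives of $\psi$. Evaluate it along the line $\vv x=\vv y-\ell\vv w$ of a fixed label $\vv y$. The coefficients are then \emph{rational} in $\ell$, because the Jacobian matrix $1-\ell\,\partial\vv w/\partial\vv y$ is linear in $\ell$ and $\partial_{\ell}|_{\vv x}=\partial_{\ell}|_{\vv y}+\vv w\cdot\nabla_{\vv x}$. Clearing denominators, we get a polynomial identity
\[
\mathcal R\big(\ell,\eta(\ell),\eta'(\ell)\big)=0,
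\]
which extends to complex $\ell$. Shifting $\ell$ by the periods of $\eta$ shows that the polynomial $\mathcal R(\,\cdot\,,\eta(\ell),\eta'(\ell))$ has infinitely many zeros, so it vanishes identically. This holds for every label with $p>0$. Consequently (\ref{eqn:master}) remains true with
\[
Z=\partial_{\ell}\psi-\eta(\ell+\lambda)
\]
for every complex constant $\lambda$. We can thus make $Z$ vanish at any chosen point.

Suppose that $c_{j}\equiv0$ for $j>n$, which is trivially true for $n=5$. Multiplying (\ref{eqn:master}) by $Z^{2n+1}$ and evaluating at a zero of $Z$ leaves
\[
(2n-1)!!\;c_{n}\,(\partial_{\ell}Z)^{n}=0 .
\]
At a point where $(\partial_{\ell}\psi)^{4}\neq4$, the condition $\eta=\partial_{\ell}\psi$ is compatible with two distinct values of $\eta'$. At least one of them gives $\partial_{\ell}Z\neq0$, and so $c_{n}=0$ there.

Consider instead a point inside an open set on which $(\partial_{\ell}\psi)^{4}=4$. There $\partial_{\ell}\psi$ is locally constant, and by (\ref{eqn:eta}) the zero of $Z$ in $\ell$ is exactly double. The $j$-th term of (\ref{eqn:master}) has a pole of order at most $3j+2$, and the coefficient of the pole of order $3n+2$ is a non-zero multiple of $c_{n}$. Again $c_{n}=0$.

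Points of these two kinds are dense, so $c_{n}\equiv0$. By descending induction all the $c_{j}$ vanish.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Geometry of a Single Shell}
\label{app:shell}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this appendix we determine the shape, density and polarization of a shell $\Sigma$ of a tensor-free spin-current. Let $p=p_{0}$ and $w=w_{0}$ on $\Sigma$, and let $d\sigma=N\,dA/|\nabla p|$, where $dA$ is the area element.

Take $g$ supported close to $\ln w_{0}$ and $\ell$ small. By appendix~\ref{app:separation} and compactness, $\mathcal T\Pi^{g}=0$ everywhere. The finitely many components of the level set contribute to $\Pi^{g}$ with disjoint supports, so $\mathcal T$ annihilates each contribution. Taking the Fourier transform as in (\ref{eqn:helicity}) and letting $g$ tend to a delta function, we obtain
\[
\int_{\Sigma}d\sigma\,(\vv m\cdot\vv u)\;\vv m\cdot\left(\vv u+\frac{sk}{p_{0}}\vv n\right)
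e^{-ik\hat{\vv k}\cdot\vv y+i\omega\hat{\vv k}\cdot\vv u}=0,
\]
where $\vv m=\vv m_{+}$ and $\omega=k\ell w_{0}$. The left hand side is entire in $k$ and $\omega$, so it vanishes for all their values. Differentiating in $\omega$ at $\omega=0$ gives
\begin{equation}\label{eqn:shell}
\int_{\Sigma}d\sigma\,f(\hat{\vv k}\cdot\vv u)\,(\vv m\cdot\vv u)\;\vv m\cdot\left(\vv u+\frac{sk}{p_{0}}\vv n\right)e^{-ik\hat{\vv k}\cdot\vv y}=0
\end{equation}
for every polynomial $f$, every axis $\hat{\vv k}$, and every choice of origin.

\paragraph{Directions of motion.}
Set $k=0$ and take for $f$ the second derivative of the Legendre polynomial of degree $L\ge2$. The integrand is then a multiple of the spherical harmonic $Y_{L,-2}(\vv u)$ about $\hat{\vv k}$, and its rotations span all harmonics of degree $L$. The image of $d\sigma$ under $\vv u:\Sigma\to S^{2}$ is therefore
\[
\varrho\,d\Omega,\qquad\varrho=\varrho_{0}+\vv b\cdot\vv u .
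\]
Around a critical point of $\vv u$, a disk of radius $\delta$ would have $\sigma$-measure of order $\delta^{2}$ and an image of area $\mathcal O(\delta^{3})$. This is impossible because $\varrho$ is bounded. Hence $\vv u$ is a covering of $S^{2}$ by a connected surface, that is a diffeomorphism. It follows that $\varrho>0$, so $\varrho_{0}>|\vv b|$. We use $\vv u$ as the coordinate on $\Sigma$ and write $D$ for the covariant derivative on the unit sphere.

\paragraph{Normality of the motion.}
The coefficient $c_{5}$ in (\ref{eqn:cj}) arises when all five derivatives in the spin term act on $g$. It is a non-zero multiple of the TT projection of $u_{(i}(\boldsymbol\nu\times\vv n)_{j)}$ with respect to $\boldsymbol\nu$, the normal to the displaced shell $\vv y-\ell w_{0}\vv u$. As in (\ref{eqn:helicity}), its helicity components are products of a transverse component of $\vv u$ and one of $\vv n$. So $c_{5}=0$ means that $\boldsymbol\nu\times\vv u=0$ or $\boldsymbol\nu\times\vv n=0$.

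In local coordinates on $\Sigma$,
\[
\boldsymbol\nu(\ell)=\partial_{1}(\vv y-\ell w_{0}\vv u)\times\partial_{2}(\vv y-\ell w_{0}\vv u)
\]
is a quadratic polynomial in $\ell$ whose leading coefficient is a non-zero multiple of $\vv u$. At a given point one of the two alternatives holds for infinitely many $\ell$, and hence for all $\ell$. The second then forces $\vv n=\pm\vv u$ and implies the first. In either case $\vv u$ is normal to $\Sigma$, and with $h=\vv y\cdot\vv u$ we have
\begin{equation}\label{eqn:support}
\vv y=h\,\vv u+Dh .
\end{equation}

\paragraph{First moments.}
Let $\vv V=(s/p_{0})\varrho\,\vv n$ and $\vv X=\varrho\,\vv y$. Use polar angles $(\vartheta,\varphi)$ for $\vv u$ about $\hat{\vv k}$, abbreviate $S=\sin\vartheta$ and $c=\cos\vartheta$, and denote by the subscript $r$ the component along $\vv u$. Since $f$ is arbitrary, the term of order $k$ in (\ref{eqn:shell}) gives, for each $\vartheta$,
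\begin{equation}\label{eqn:circle}
\oint d\varphi\,e^{-2i\varphi}\left[SV_{r}+cV_{\vartheta}-iV_{\varphi}-iS\left(cX_{r}-SX_{\vartheta}\right)\right]=0 .
\end{equation}
This linear condition holds for all axes, so it holds separately for each degree $L$ in the expansion of the pair $(\vv V,\vv X)$ in vector harmonics. For $L\ge2$ let $Y=Y_{L,2}=B(\vartheta)e^{2i\varphi}$, and write the corresponding terms of $\vv V$ and $\vv X$ as
\[
\alpha_{1}Y\vv u+\alpha_{2}DY+\alpha_{3}\,\vv u\times DY,\qquad
\beta_{1}Y\vv u+\beta_{2}DY+\beta_{3}\,\vv u\times DY .
\]
The parts of (\ref{eqn:circle}) of opposite parity under $\vartheta\to\pi-\vartheta$ are
\begin{align*}
(\alpha_{1}+2\beta_{3})SB+\alpha_{2}\left(cB'+2B/S\right)&=0,\\
\beta_{1}ScB-\beta_{2}S^{2}B'+\alpha_{3}\left(B'+2cB/S\right)&=0 .
\end{align*}
As $\vartheta\to0$, $B$ is a non-zero multiple of $\vartheta^{2}$ to leading order. The terms of order $\vartheta$ and then those of order $\vartheta^{3}$ give
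\begin{equation}\label{eqn:moments}
\alpha_{2}=\alpha_{3}=0,\qquad\alpha_{1}=-2\beta_{3},\qquad\beta_{1}=2\beta_{2}.
\end{equation}
What remains is $\beta_{2}(2cB-SB')=0$. Since $B\propto S^{2}$ only for $L=2$, we have $\beta_{1}=\beta_{2}=0$ for $L\ge3$. The axis being arbitrary, these relations hold for the coefficients of all harmonics of the given degree.

\paragraph{Shape.}
If $\vv b=0$, then (\ref{eqn:support}) gives $\beta_{1}=\beta_{2}$. By (\ref{eqn:moments}) both vanish for $L\ge2$, so $h$ is an affine function of $\vv u$.

If $\vv b\neq0$, we use that $\chi=\varrho h$ and $D\cdot(\varrho Dh)$ have no harmonics with $L\ge3$. They are thus polynomials in $\vv u$ of degree at most two, and
\[
\varrho^{2}\,D\cdot(\varrho Dh)=\varrho^{2}D^{2}\chi-\varrho\left(D\chi\cdot D\varrho+\chi D^{2}\varrho\right)+\chi\,|D\varrho|^{2}
\]
is an identity between polynomials on the sphere. It extends to complex $\vv u$ with $\vv u\cdot\vv u=1$. The plane $\varrho=0$ cuts this quadric in a non-degenerate conic, on which $|D\varrho|^{2}=|\vv b|^{2}-\varrho_{0}^{2}\neq0$. Hence $\chi$ vanishes on the conic, and on that plane it is a constant multiple of $\vv u\cdot\vv u-1$. After subtracting this multiple, $\chi$ is divisible by $\varrho$, and $h$ is again affine.

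In both cases $h=h_{0}+\vv c\cdot\vv u$, and (\ref{eqn:support}) gives $\vv y=\vv c+h_{0}\vv u$. The shell is a round sphere.

\paragraph{Density and polarization.}
Move the origin to $\vv c$. Then $\vv X$ is radial, so $\beta_{3}=0$, and by (\ref{eqn:moments}) the field $\varrho\,\vv n$ has only harmonics with $L\le1$. That is,
\[
\varrho\,\vv n=W\vv u+\vv T,
\]
where $W$ is affine in $\vv u$ and $\vv T$ is a conformal Killing field of the sphere. Moreover $\vv p\cdot d\vv y=0$ on $\Sigma$, so by (\ref{eqn:MH}) the map $\vv n:\Sigma\to S^{2}$ has rank at most one everywhere.

At a zero $\vv u_{*}$ of $\vv T$ we have $\vv n=\pm\vv u_{*}$, and the differential of $\vv n$ is $\pm1+\varrho^{-1}D\vv T$. Since $\vv T$ is conformal, this is a multiple of a rotation of the tangent plane. Its rank cannot be one, so it vanishes:
\begin{equation}\label{eqn:DT}
d\vv n=0,\qquad D\vv T=\mp\varrho\cdot1\qquad\textrm{at }\vv u_{*}.
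\end{equation}
Every zero of $\vv T$ is thus isolated and has index one, and by the Poincar\'e-Hopf theorem there are exactly two.

The affine function $\varrho\mp W=\frac12\varrho\,|\vv n\mp\vv u|^{2}$ is determined by its expansion to second order at $\vv u_{*}$. With (\ref{eqn:DT}) this gives
\[
\varrho\mp W=\varrho(\vv u_{*})\,(1-\vv u_{*}\cdot\vv u),
\]
which has no other zero. The two zeros of $\vv T$ therefore correspond to opposite signs. Call them $\vv u_{\pm}$, and let $\varrho_{\pm}=\varrho(\vv u_{\pm})$. Adding the two relations,
\[
2\varrho=\varrho_{+}(1-\vv u_{+}\cdot\vv u)+\varrho_{-}(1-\vv u_{-}\cdot\vv u).
\]
At $\vv u_{\pm}$ this reads $2\varrho_{\pm}=\varrho_{\mp}(1-\vv u_{+}\cdot\vv u_{-})$, whence $\vv u_{-}=-\vv u_{+}$ and $\varrho_{+}=\varrho_{-}$. So $\varrho$ is constant and $W=\varrho\,\vv u_{+}\cdot\vv u$.

Finally, the conformal Killing field $\vv T-\varrho\,D(\vv u_{+}\cdot\vv u)$ has a double zero at $\vv u_{+}$ by (\ref{eqn:DT}), and a further zero at $\vv u_{-}$. A non-zero holomorphic vector field on the sphere has only two zeros counted with multiplicity, so this field vanishes. Hence $\vv n=\vv u_{+}$ on all of $\Sigma$. Since $\Sigma$ is round and $\varrho$ is constant, $N/|\nabla p|$ is constant on it as well. These are the properties used in section~\ref{sec:tensorfree}.

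\end{document}
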